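\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Exact growth in boundary layer norms for linearized Navier Stokes equations around a shear profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Navier Stokes equations on $\TT\times\RR_+$, with no-slip condition, linearized around a shear layer. When the layer is unstable for Euler equations, we determine the norm of the semigroup in the boundary layer spaces of Grenier and Nguyen, up to a constant factor independent of time and of the small viscosity $\nu$. All wave numbers are included and nothing is lost in the exponent. When the layer is stable for Euler equations, we prove that each Fourier mode grows at most like $\exp(C\sqrt t+Ct/|\log\nu|)$, and we construct smooth profiles showing that neither the power of $t$ nor that of $|\log\nu|$ can be improved.
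\end{abstract}

\section{Introduction}

\subsection{Position of the problem}

Let $\TT=\RR/2\pi\ZZ$. For $(x,z)\in\TT\times\RR_+$ and $0<\nu\le1$, we consider
\begin{equation}\label{NS}
\partial_tv+U\partial_xv+v_2(U',0)+\nabla p=\nu\Delta v,\qquad
\nabla\cdot v=0,\qquad v_{|z=0}=0,
\end{equation}
where the real profile $U\in C^3([0,\infty))$ satisfies, for some $\eta>0$,
\begin{equation}\label{hyp}
U(0)=0,\qquad |U'(z)|+|U''(z)|+|U'''(z)|\le Ce^{-\eta z}.
\end{equation}
The vorticity $\omega=\partial_zv_1-\partial_xv_2$ typically has size $\nu^{-1/2}$ in a layer of width $\sqrt\nu$. Grenier and Nguyen \cite{GN} introduced norms adapted to this behavior. For a smooth profile whose most unstable Euler eigenvalue $\lambda_0$ has positive real part, for a fixed wave number $\alpha$ and for $\tau>0$, they obtained
\begin{equation}\label{GNbound}
\|\omega_\alpha(t)\|_{\beta,\gamma}\le C_\tau e^{(\Re\lambda_0+\tau)t}\|\omega_\alpha(0)\|_{\beta,\gamma},
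\end{equation}
uniformly in the inviscid limit. Their proof uses the Green function of \cite{GN1}, which is available for $|\alpha|\le\nu^{-\zeta}$ with $\zeta<1/2$. We remove three restrictions from \eqref{GNbound}: the loss $\tau$, the restriction on wave numbers, and the assumption of instability.

The Green function of \cite{GN1} was later used to prove nonlinear instability \cite{GN3}. Quarisa and Rodrigo \cite{QR} showed, for profiles with $U'(0)=U''(0)=0$, that viscosity moves an unstable Rayleigh eigenvalue of order $m$ by a distance of order $\nu^{1/2m}$. For Euler stable flows, semigroup bounds are known under further assumptions on the profile; see \cite{GN2} in the half plane and \cite{AH,BH,CLWZ,LSZ} in a channel. The classical viscous instability of such flows has a growth rate of order $\sqrt\nu$ \cite{GGN}. Growth caused by simple or multiple embedded eigenvalues is studied in \cite{LRWZ}.

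\subsection{Boundary layer spaces}

Fix $0<\beta\le\eta$, $\gamma>0$ and $P>1$, and put $\eps=\sqrt\nu$. We use the norm of \cite{GN}, with an additional supremum in $x$:
$$
\|\omega\|_{\beta,\gamma}=\sup_{x,z}|\omega(x,z)|\,e^{\beta z}
\Big(1+\frac{(\gamma\eps)^{-1}}{1+(z/\gamma\eps)^P}\Big)^{-1}.
$$
Uniformly in $\nu$, it is equivalent to $\|\omega\|_w=\|\omega/w\|_{L^\infty}$, where
$$
w(z)=e^{-\beta z}\rho(z),\qquad \rho(z)=1+\eps^{-1}(1+z/\eps)^{-P}.
$$
The norm of $L^2(\RR_+)$, and of operators on this space, is written $\|\cdot\|$. Constants never depend on $t$ or $\nu$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{Linearized Navier-Stokes}

Write $v=(\partial_z\phi,-\partial_x\phi)$ with $\phi_{|z=0}=0$. Then
\begin{equation}\label{vort}
(\partial_t+U\partial_x-\nu\Delta)\omega=U''\partial_x\phi,\qquad \Delta\phi=\omega .
\end{equation}
For $I\subset\ZZ$, let $\cN_I(t)$ be the supremum of $\|\omega(t)\|_{\beta,\gamma}$ over all finite energy initial data which satisfy the no-slip condition, have their Fourier modes in $I$, and obey $\|\omega(0)\|_{\beta,\gamma}\le1$. The setting of \eqref{GNbound} is $I=\{\alpha\}$, and the full semigroup is $I=\ZZ$. If the initial velocity slips, the vorticity is unbounded as $t\to0$, by \eqref{ell2} below.

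For $\nu\ge0$, let $s_I(\nu)$ be the supremum of $0$ and of the real parts of the eigenvalues with wave number in $I$. Here $\nu=0$ refers to Euler equations. Our first result needs no spectral assumption and no smallness of $\nu$.

\begin{theorem}\label{th1}
Assume \eqref{hyp}, and let $I\subset\ZZ$ and $\tau>0$. There exist $C$ and $n$ such that
$$
\cN_I(t)\le C(1+t)^ne^{s_I(\nu)t}+Ce^{(\tau+\nu\beta^2)t}
$$
for all $t\ge0$ and $0<\nu\le1$. Moreover $s_I(\nu)\to s_I(0)$ as $\nu\to0$.
\end{theorem}

For $\alpha\ne0$, put $k=|\alpha|$ and $\Delta_\alpha=\partial_z^2-k^2$. For $\lambda=-i\alpha c$ with $\Re\lambda>0$, let $\psi\sim e^{-kz}$ be the decaying solution of Rayleigh's equation
$$
\Delta_\alpha\psi=V\psi,\qquad V=\frac{i\alpha U''}{\lambda+i\alpha U}=\frac{U''}{U-c}.
$$
The unstable Euler eigenvalues are the zeros of the Evans function $E(\alpha,\lambda)=\psi(0)$. Multiplying the equation by $\bar\psi$ shows that they satisfy
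\begin{equation}\label{rayid}
k\,\Re\lambda\le\|U''\|_\infty,\qquad \int_0^\infty\frac{U''|\psi|^2}{|U-c|^2}\,dz=0 .
\end{equation}
Suppose that $s_I(0)>0$. We call $(\alpha,\lambda_*)$ \emph{dominant} if $\alpha\in I$, $E(\alpha,\lambda_*)=0$ and $\Re\lambda_*=s_I(0)$. There are finitely many such pairs. If the zero has order $m$, we set
\begin{equation}\label{kappa}
\kappa=-\frac{m!\,\psi'(0)}{\sqrt{\lambda_*}\;\partial_\lambda^mE(\alpha,\lambda_*)}\ne0 .
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{hyp} and $s_I(0)>0$, and let $\nu$ be small enough. Near each dominant pair of order $m$, the problem \eqref{NS} has exactly $m$ eigenvalues
\begin{equation}\label{split}
\lambda_j=\lambda_*+\nu^{1/2m}(\zeta_j+o(1)),
\end{equation}
where $\zeta_1,\dots,\zeta_m$ are the $m$-th roots of $\kappa$. Put
$$
G(t)=\sum_{j=1}^m|D_j(t)|,\qquad
D_j(t)=\sum_{i\le j}\frac{e^{\lambda_it}}{\prod_{l\le j,\,l\ne i}(\lambda_i-\lambda_l)},
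$$
and let $G_I$ be the sum of the functions $G$ over all dominant pairs. Then
\begin{equation}\label{exact}
\cN_I(t)\asymp G_I(t)\qquad\text{for all }t\ge0 .
\end{equation}
In particular, if $m$ is the largest order of a dominant pair,
\begin{equation}\label{explicit}
C^{-1}e^{s_I(\nu)t}\le\cN_I(t)\le C\min\big(1+t,\nu^{-1/2m}\big)^{m-1}e^{s_I(\nu)t},
\end{equation}
and $\cN_I(t)\asymp(1+t)^{m-1}e^{s_I(0)t}$ for $t\le C^{-1}\nu^{-1/2m}$.
\end{theorem}

For simple eigenvalues this reads $\cN_I(t)\asymp e^{s_I(\nu)t}$. In general, the theorem gives \eqref{GNbound} for the full semigroup when $C\nu^{1/2m}\le\tau\le1$, with best constant $C_\tau\asymp\tau^{1-m}$. Some restriction linking $\tau$ and $\nu$ is necessary: Proposition \ref{example} gives a smooth profile for which \eqref{GNbound} fails whenever $\tau<C^{-1}\sqrt\nu$. Thus the range $\nu\le1$ in \cite[Theorem 1.1]{GN} should be read as $\nu\le\nu_0(\tau)$.

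One may hope that, for stable profiles also, the loss $e^{\tau t}$ can be replaced by a power of $t$. This is false, and the next theorem identifies the right exponents.

\begin{theorem}\label{th3}
{\rm(i)} Assume \eqref{hyp}, let $\alpha\ne0$, and suppose that $s_{\{\alpha\}}(0)=0$. There is $C$, which may depend on $\alpha$, such that for $t\ge0$ and $0<\nu\le1/2$,
$$
\cN_{\{\alpha\}}(t)\le C\exp\Big(C\sqrt t+\frac{Ct}{|\log\nu|}\Big),\qquad
s_{\{\alpha\}}(\nu)\le\frac C{|\log\nu|}.
$$
{\rm(ii)} Let $0<a<1$. There is a $C^\infty$ nondecreasing profile, vanishing at $0$ and constant for large $z$, such that $s_\ZZ(0)=0$ and
$$
s_{\{1\}}(\nu)\ge C^{-1}|\log\nu|^{-1/a}\qquad\text{for all small }\nu .
$$
For this profile, no bound $\cN_{\{1\}}(t)\le C\exp(Ct^p+\tau(\nu)t)$ holds with $p<a/(1+a)$ and $\tau(\nu)\to0$.
\end{theorem}

\subsection{The resolvent}

We use an unknown which goes back to Ukai's formula for the Stokes problem \cite{Ukai}. Let $\cP_r=e^{-r|\partial_x|}$ be the Poisson semigroup, and let $\theta=(\partial_z+|\partial_x|)\phi$. Then $\omega=(\partial_z-|\partial_x|)\theta$ and
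$$
\theta(z)=\cV\omega(z):=-\int_z^\infty\cP_{y-z}\omega(y)\,dy,\qquad
\phi(z)=\int_0^z\cP_{z-y}\theta(y)\,dy .
$$
The fields $\theta$ and $v$ have the same $L^2$ norm, and the no-slip condition is $\theta_{|z=0}=0$. At wave number $\alpha$, the problem \eqref{NS} is equivalent to $\partial_t\theta=A_\nu\theta$, where
$$
A_\nu=\nu\Delta_\alpha-i\alpha U+B,\qquad B\theta=i\alpha\cV(U'\theta+U''\phi).
$$
Indeed, applying the injective operator $\partial_z-k$ gives back \eqref{vort}. The domain of $A_\nu$ is $H^2\cap H_0^1$ if $\nu>0$, while $A_0$ is the bounded Euler operator. The operator $B$ maps $L^2$ boundedly into $H^1$, with $|B\theta(z)|\le C_\alpha e^{-\eta z}\|\theta\|$. It is therefore compact on $L^2$. It vanishes for $\alpha=0$. In physical variables, Fubini's theorem gives
\begin{equation}\label{BC}
B\theta=\cC\omega+\cV(U''\partial_x\phi),\qquad
\cC\omega(z)=\int_z^\infty(U(y)-U(z))\,\partial_x\cP_{y-z}\omega(y)\,dy .
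\end{equation}

At wave numbers $|\alpha|\sim\nu^{-1/2}$, the boundary layer is governed by the Couette flow $U'(0)z$ at Reynolds number of order one. This is not a perturbative regime. We use there the following result of Almog and Helffer, which continues the work of Wasow \cite{Wasow} and Romanov \cite{Romanov}. It follows from the positivity of the constant $\hat\mu_m$ in \cite[Sections 2 and 6]{AH}.

\begin{theorem}[\cite{AH}]\label{thAH}
Let $\vartheta\ge0$. The operator $-\partial_z^2+iz$ on $L^2(\RR_+)$, with domain
$\{u\in H^2:\ zu\in L^2,\ \int_0^\infty e^{-\vartheta z}u\,dz=0\}$,
has its spectrum in $\{\Re\mu>-\vartheta^2/2\}$.
\end{theorem}

\section{Semigroup bounds}

This section reduces the boundary layer norm of the whole solution to the energy of finitely many modes. We rely on the elliptic estimates of Section \ref{secell}.

\begin{proposition}\label{transfer}
Let $0<\tau\le1$. There exist $N$ and $C$ such that, for $0<\nu\le1$ and $\sigma=\tau+\nu\beta^2$, every solution with no-slip data $\omega_0$ satisfies
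$$
\|\omega(t)\|_w\le Ce^{\sigma t}\|\omega_0\|_w
+C\sup_{t'\le t}e^{\sigma(t-t')}\sum_{0<|\alpha|<N}\|\theta_\alpha(t')\| .
$$
\end{proposition}

Fej\'er means preserve the no-slip condition, do not increase $\|\cdot\|_w$, and converge in energy. We may thus assume that $\omega_0$ has finitely many modes. We fix $t_0>0$ and write
$$
[f]=\sup_{t\le t_0}e^{-\sigma t}\|f(t)\|_w,\qquad
[f]_\infty=\sup_{t\le t_0}e^{-\sigma t}\|f(t)\|_{L^\infty}.
$$
We denote by $Q_N$ the Fourier multiplier $1-\chi(\alpha/N)$, where $\chi\in C_c^\infty(-1/2,1/2)$ is real, even, and equal to $1$ near $0$.

\subsection{Decomposition of the vorticity}

As in the work on Couette flow \cite{BH,CLWZ}, we split $\omega$ into an interior part and a part created at the wall. Let $\mathsf B^1,\mathsf B^2$ be independent Brownian motions, and set
$$
Z_t=z+\sqrt{2\nu}\,\mathsf B^1_t,\qquad X_t=\int_0^tU(Z_r)\,dr+\sqrt{2\nu}\,\mathsf B^2_t,
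$$
up to the first time $T$ at which $Z$ vanishes. The Dirichlet semigroup of $\nu\Delta-U\partial_x$ is
$$
S(t)f(x,z)=\mathbb E[f(x-X_t,Z_t);\,t<T].
$$
Let $p_z(t,x)$ be the density of $(T,X_T)$ on $\RR_+\times\RR$. Then
\begin{equation}\label{mass}
\iint e^{-\sigma t}p_z\,dt\,dx=e^{-z\sqrt\sigma/\eps}.
\end{equation}
By the Feynman-Kac formula, $W(z)=\iint e^{-\lambda t-i\alpha x}p_z\,dt\,dx$ is the decaying solution of
\begin{equation}\label{W}
(\lambda+i\alpha U-\nu\Delta_\alpha)W=0,\qquad W(0)=1 .
\end{equation}
Below, $*$ is the convolution in $(t,x)$, functions being extended by zero for $t<0$. Put
$$
f=U''\partial_x\phi,\qquad h=\omega_{|z=0},\qquad h_0=\partial_zS(t)\theta(0)_{|z=0},
$$
$$
\omega^{\rm int}=S(t)\omega_0+\int_0^tS(t-t')f(t')\,dt',\qquad
\cT F=\nu^{-1}\int_0^\infty p_z*F(\cdot,\cdot,z)\,dz .
$$

\begin{lemma}\label{decomp}
There hold
\begin{equation}\label{rep}
\omega=\omega^{\rm int}+p_z*h,\qquad h=h_0+\cT B\theta .
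\end{equation}
Moreover, with $C$ independent of $\tau$ and $t_0$,
\begin{align}
[\omega^{\rm int}]&\le C\tau^{-P-1}(\|\omega_0\|_w+[f]),&
[p_z*h]&\le C\tau^{-P}\eps[h]_\infty,\label{e1}\\
\eps[h_0]_\infty&\le C\|\omega_0\|_w,&
\eps[\cT F]_\infty&\le\tau^{-1/2}[F]_\infty .\label{e2}
\end{align}
\end{lemma}

\begin{proof}
Each mode of $\theta(0)$ is in $H^1_0$. Hence $\theta_\alpha(t)$ is $O(t^{-1/2})$ in $H^2$ near $t=0$ and grows at most exponentially, and we may take Laplace transforms, denoted by a tilde. The difference $\tilde\omega-\tilde\omega^{\rm int}$ solves the equation in \eqref{W} with boundary value $\tilde h$. This is the first identity. Next, multiply
$(\lambda+i\alpha U-\nu\Delta_\alpha)\tilde\theta=\theta_{|t=0}+B\tilde\theta$
by $W$ and integrate by parts. Since $\tilde\theta=0$ and $\tilde\theta'=\tilde h$ at $z=0$, we get $\nu\tilde h=\int W(\theta_{|t=0}+B\tilde\theta)\,dz$. The same computation gives $\nu\tilde h_0=\int W\theta_{|t=0}\,dz$. This proves the second identity.

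From $w(y)\le w(z)e^{-\beta(y-z)}(1+|y-z|/\eps)^P$ we obtain
$$
\|S(t)\|_{w\to w}\le\mathbb E\big[e^{-\beta\sqrt{2\nu}\mathsf B^1_t}(1+\sqrt2|\mathsf B^1_t|)^P\big]
\le C(1+t)^Pe^{\nu\beta^2t},
$$
which bounds $\omega^{\rm int}$. The bounds on $p_z*h$ and $\cT$ follow from \eqref{mass} and from $\sqrt\sigma/\eps\ge\beta+\tau/(C\eps)$. Finally $\mathbb E[Z_t;t<T]=z$, so \eqref{ell2} gives $|S(t)\theta(0)|\le Cz\eps^{-1}\|\omega_0\|_w$. This bounds $h_0$.
\end{proof}

For a single mode we have
\begin{equation}\label{low}
\|f_\alpha\|_w+\|B\theta_\alpha\|_{L^\infty}\le C_\alpha\|\theta_\alpha\|,
\end{equation}
and the left side vanishes if $\alpha=0$. The lemma therefore shows that $[\omega]$ and $[h]_\infty$ are finite. With $\tau=(1+t_0)^{-1}$, it also gives
\begin{equation}\label{onemode}
\cN_{\{\alpha\}}(t)\le C_\alpha(1+t)^{P+1}e^{\nu\beta^2t}\sup_{t'\le t}\|e^{t'A_\nu}\| .
\end{equation}

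\subsection{Bounds on the boundary vorticity}

Inserting \eqref{BC} and the first identity of \eqref{rep} into the second, we find
\begin{equation}\label{loop}
h=K_\nu*h+g,\qquad g=h_0+\cT(\cC\omega^{\rm int}+\cV f),
\end{equation}
where
$$
K_\nu=\nu^{-1}\iint_{0<z<y}(U(y)-U(z))\;p_z*(\partial_x\cP_{y-z}p_y)\,dy\,dz .
$$
Let $\cA$ be the convolution algebra $L^1(\RR_+\times\RR,e^{-\tau t}dt\,dx)$, with a unit adjoined. Its elements act boundedly for the norm $[\cdot]_\infty$, since $\sigma\ge\tau$.

\begin{lemma}\label{wiener}
The kernels $K_\nu$ are bounded in $\cA$. There exist $\nu_1>0$ and $M$ such that $1-K_\nu$ has a uniformly bounded inverse in $\cA$ for $\nu\le\nu_1$, and $\|Q_MK_\nu\|_\cA\le1/2$ for $\nu_1\le\nu\le1$.
\end{lemma}

\begin{proof}
Rescale $x$ and $z$ by $\eps$. This maps $K_\nu$ isometrically to the kernel $K^\eps$ associated with viscosity $1$ and profile $U^\eps(z)=U(\eps z)/\eps$. We allow $\eps=0$, with $U^0(z)=U'(0)z$. By \eqref{mass} and \eqref{poisson}, the integrand defining $K^\eps$ has norm at most $Ce^{-\sqrt\tau(y+z)}$ in $\cA$.

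Given $\mathsf B^1$, the variable $X_T$ is Gaussian. Its variance is $2T$, and its mean $\int_0^TU^\eps(Z_r)\,dr$ is continuous in $\eps$. By dominated convergence, $p_z$ is continuous in $\eps$ with values in $L^1$. Hence $\eps\mapsto K^\eps$ is continuous from $[0,1]$ to $\cA$. In particular $\{K_\nu:\nu_1\le\nu\le1\}$ is compact in the weighted $L^1$ space for each $\nu_1>0$, and $Q_M\to0$ uniformly on it as $M\to\infty$.

It remains to show that $1-K^0$ is invertible. By Gelfand's theorem, it suffices to check that its Laplace-Fourier transform does not vanish for $\Re\lambda\ge\tau$ and $\alpha\in\RR$. We have $\widehat{K^0}=\int_0^\infty W\,\cC W\,dz$, which is zero if $\alpha U'(0)=0$. Otherwise, up to complex conjugation, $\alpha U'(0)=a^3$ with $a>0$. Put $\Theta=\cV W$ and $D=\int_0^\infty e^{-kz}W\,dz$. Then
$$
(\lambda+i\alpha U^0-\Delta_\alpha)\Theta=\cC W,\qquad \Theta(0)=-D,\qquad\Theta'(0)=1-kD .
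$$
Multiplying by $W$ and integrating gives $\widehat{K^0}=\Theta'(0)-W'(0)\Theta(0)$, that is,
$$
1-\widehat{K^0}=(k-W'(0))\,D .
$$
The first factor is not zero, because $-\Re W'(0)=\|W'\|^2+(\Re\lambda+k^2)\|W\|^2>0$. If $D=0$, then $W(\cdot/a)$ is an eigenfunction of the operator of Theorem \ref{thAH}, with $\vartheta=k/a$ and eigenvalue $-\vartheta^2-\lambda/a^2$. This contradicts that theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $J_N=\sup_{t\le t_0}e^{-\sigma t}\sum_{0<|\alpha|<N}\|\theta_\alpha(t)\|$. By \eqref{e1}, \eqref{e2} and \eqref{ell1}, we have $\eps[g]_\infty\le C(\|\omega_0\|_w+[f])$. If $\nu\le\nu_1$, then \eqref{loop} and Lemma \ref{wiener} give the same bound for $\eps[h]_\infty$. If $\nu\ge\nu_1$, we write
$$
h=(Q_MK_\nu)*h+K_\nu*(1-Q_M)h+g,
$$
and note that $\eps[(1-Q_M)h]_\infty\le C(\|\omega_0\|_w+J_M)$ by \eqref{rep}, \eqref{e2} and \eqref{low}. In both cases, \eqref{e1} yields
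$$
[\omega]\le C(\|\omega_0\|_w+[f]+J_M).
$$
On the other hand, $[f]\le CN^{-1/P}[\omega]+C_NJ_N$ by \eqref{ell3} and \eqref{low}. We conclude by choosing $N\ge M$ large.
\end{proof}

\section{Bounds at a fixed wave number}

In this section $\alpha\ne0$ is fixed, except in the proofs of the theorems and in Section \ref{secex}.

\subsection{Dependence on the viscosity}

For $0\le\nu\le1$ and $\Re\lambda>0$, let $R_\nu=(\lambda+i\alpha U-\nu\Delta_\alpha)^{-1}$, with Dirichlet condition if $\nu>0$. The numerical range gives $\|R_\nu\|\le1/\Re\lambda$, and $\|R_\nu\|\le C/|\lambda|$ for large $|\lambda|$. For bounded $\lambda$ we also have
\begin{equation}\label{Rdiff}
\|(R_\nu-R_0)g\|\le C\nu^{1/4}(\Re\lambda)^{-3}\|g\|_{H^1}.
\end{equation}
Indeed, $u=R_0g$ satisfies $\|u\|_{H^1}\le C(\Re\lambda)^{-2}\|g\|_{H^1}$. Mollifying $u$ at scale $\eps$ and subtracting a multiple of $e^{-z/\eps}$, we get $u_1\in H^2\cap H^1_0$ with $\|u-u_1\|+\nu\|u_1\|_{H^2}\le C\nu^{1/4}\|u\|_{H^1}$. Then \eqref{Rdiff} follows from
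$R_\nu g-u_1=R_\nu[(\lambda+i\alpha U)(u-u_1)+\nu\Delta_\alpha u_1]$.

Thus $R_\nu$, and likewise $R_\nu^*$, is strongly continuous in $(\nu,\lambda)$, up to $\nu=0$. As $B$ is compact, $R_\nu B$ and $R_\nu BR_\nu$ are norm continuous. We have
$$
(\lambda-A_\nu)^{-1}=R_\nu+T_\nu,\qquad T_\nu=(1-R_\nu B)^{-1}R_\nu BR_\nu,
$$
and $\|T_\nu\|\le C|\lambda|^{-2}$ for large $|\lambda|$. By the analytic Fredholm theorem, the spectrum of $A_\nu$ in $\Re\lambda\ge\sigma>0$ consists of finitely many eigenvalues of finite multiplicity. Suppose that none lies on the line $\Re\lambda=\sigma$, and let $\Pi^\sigma_\nu$ be their total Riesz projector. Moving the contour gives
\begin{equation}\label{contour}
e^{tA_\nu}=e^{tA_\nu}\Pi_\nu^\sigma+e^{t(A_\nu-B)}+\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda t}T_\nu\,d\lambda .
\end{equation}
The second term is a contraction and the integral converges absolutely.

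\begin{lemma}\label{cont}
Let $\nu_*\in[0,1]$ and $\sigma>0$, and suppose that $A_{\nu_*}$ has no eigenvalue on $\Re\lambda=\sigma$. Surround each eigenvalue to the right of this line by a small disc. For $\nu$ near $\nu_*$, the resolvent of $A_\nu$ is uniformly bounded in $\Re\lambda\ge\sigma$ outside these discs, and
$$
\|e^{tA_\nu}(1-\Pi^\sigma_\nu)\|\le Ce^{\sigma t}.
$$
The Riesz projector $\Pi_\nu$ of each disc has constant rank, and $\Pi_\nu$ and $A_\nu\Pi_\nu$ are norm continuous in $\nu$.
\end{lemma}

\begin{proof}
By norm continuity, $(1-R_\nu B)^{-1}$ is uniformly bounded in the stated region. We then use \eqref{contour}. Since $R_\nu$ is holomorphic, the contour integrals defining $\Pi_\nu$ and $A_\nu\Pi_\nu$ only involve $T_\nu$, which is norm continuous.
\end{proof}

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues in one disc, repeated with multiplicity. Newton's interpolation formula and the Cayley-Hamilton theorem give
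\begin{equation}\label{newton}
e^{tA_\nu}\Pi_\nu=\sum_{j=1}^mD_j(t)M_j,\qquad M_j=\prod_{i<j}(A_\nu-\lambda_i)\,\Pi_\nu .
\end{equation}
The $M_j$ are uniformly bounded. The divided differences $D_j$ are given by the Hermite-Genocchi formula
\begin{equation}\label{HG}
D_j(t)=t^{j-1}\int_{\{r_i\ge0,\ r_1+\dots+r_j=1\}}e^{t(r_1\lambda_1+\dots+r_j\lambda_j)}\,dr_2\cdots dr_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume $\tau\le1$. Apply Lemma \ref{cont} near each $\nu_*\in[0,1]$, with some $\sigma<\tau/2$. By \eqref{newton}, \eqref{HG} and compactness of $[0,1]$, for each $\alpha\ne0$ there are $C,n$ such that
$$
\|e^{tA_\nu}\|\le C(1+t)^ne^{s_{\{\alpha\}}(\nu)t}+Ce^{\tau t/2}.
$$
Proposition \ref{transfer}, used with $\tau/2$, and \eqref{ell1} give the bound on $\cN_I$.

Let now $|\alpha|\ge N$ and $g\in C_c^\infty(0,\infty)$. Proposition \ref{transfer} shows that $(\lambda-A_\nu)^{-1}g$ is holomorphic in $\Re\lambda>\tau+\nu\beta^2$. By density,
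\begin{equation}\label{nohigh}
s_{\{\alpha\}}(\nu)\le\tau+\nu\beta^2\qquad\text{for }|\alpha|\ge N(\tau).
\end{equation}
Together with \eqref{rayid}, and Lemma \ref{cont} for the remaining modes, this proves $s_I(\nu)\to s_I(0)$.
\end{proof}

\subsection{Rayleigh's equation}

Let $\Gamma(r)=(1-e^{-2kr})/2k$, so that $0\le\Gamma(r)\le r$ and $0\le\Gamma'\le1$. The function $Y=e^{kz}\psi$ is obtained by iterating
\begin{equation}\label{volterra}
Y(z)=1+\int_z^\infty\Gamma(y-z)V(y)Y(y)\,dy,\qquad E=Y(0).
\end{equation}
We put
$$
u_\lambda=\psi'+k\psi,\qquad b=u_\lambda(0),\qquad f_0=\cV(i\alpha U''e^{-kz}),\qquad
\cM=(\Re\lambda)^{-1}+e^{\|V\|_{L^1}}.
$$

\begin{lemma}\label{ray}
Let $\lambda$ range in a bounded subset of $\Re\lambda>0$, and let $g\in H^1$.
\begin{itemize}
\item[(a)] $(\lambda-A_0)u_\lambda=Ef_0$ and $\|u_\lambda\|_{H^2}\le C\cM^C$.
\item[(b)] If $E\ne0$, then $\|(\lambda-A_0)^{-1}g\|\le C\cM^C|E|^{-1}\|g\|_{H^1}$.
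\item[(c)] If $b\ne0$, there is $(\theta,e)\in L^2\times\CC$, linear in $g$ and holomorphic in $\lambda$, such that $(\lambda-A_0)\theta=g+ef_0$ and $\|\theta\|+|e|\le C\cM^C|b|^{-1}\|g\|_{H^1}$.
\item[(d)] Suppose that $|\lambda|$ is bounded below and that $\nu$ is small. Let $\mu=\sqrt{\lambda/\nu}$. Then $\theta_\lambda=u_\lambda-be^{-\mu z}$ belongs to $H^2\cap H^1_0$, and
$$
(\lambda-A_\nu)\theta_\lambda=(E+b/\mu)f_0+r_\lambda,\qquad\|r_\lambda\|\le C\cM^C\nu^{3/4}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
By Gronwall's lemma, $|\psi|+|\psi'|\le C\cM^Ce^{-kz}$. Similarly, solutions with bounded Cauchy data at $0$ are $O(\cM^Ce^{kz})$, together with their first derivative.

If $\varphi\in H^2$, the stream function of $\theta=\varphi'+k\varphi$ is $\varphi-\varphi(0)e^{-kz}$. Therefore
$$
(\lambda-A_0)\theta=\cV\big[(\lambda+i\alpha U)(\Delta_\alpha-V)\varphi\big]+\varphi(0)f_0 .
$$
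The choice $\varphi=\psi$ gives (a); the $H^2$ bound follows by differentiating Rayleigh's equation once. For (b) and (c), solve $(\Delta_\alpha-V)\varphi=(g'-kg)/(\lambda+i\alpha U)$ with $\varphi(0)=0$, respectively with $\varphi'(0)+k\varphi(0)=0$. The Wronskians are $-E$ and $b$. The Green function and its $z$ derivative are thus bounded by $C\cM^Ce^{-k|z-y|}$, divided by $|E|$ or $|b|$. This proves (b) and (c).

For (d), note that $\Re\mu\asymp|\mu|\asymp\eps^{-1}$ and
$$
(\lambda-A_\nu)e^{-\mu z}=(i\alpha U+\nu k^2)e^{-\mu z}-Be^{-\mu z}.
$$
The first term is $O(\nu^{3/4})$ in $L^2$, since $U(0)=0$. So is $\cV(U'e^{-\mu z})$. The stream function of $e^{-\mu z}$ is $(e^{-kz}-e^{-\mu z})/(\mu-k)$. Hence $Be^{-\mu z}=f_0/\mu+O(\nu^{3/4})$ in $L^2$. We conclude by (a), which also bounds $\nu\Delta_\alpha u_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose $0<\sigma<s_I(0)$ so that, for wave numbers in $I$, only dominant pairs have $\Re\lambda\ge\sigma$. We use Lemma \ref{cont} with $\nu_*=0$, and first consider one dominant pair, of order $m$.

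At $\lambda_*$ we have $b=\psi'(0)\ne0$. By Lemma \ref{ray}(a) and (b), the resolvent of $A_0$ has a pole of order exactly $m$. The eigenspace is one dimensional, because eigenfunctions correspond to decaying solutions of Rayleigh's equation. Hence $\lambda_*$ is a single Jordan block of size $m$, and $\Pi_\nu$ has rank $m$.

Let $p_\nu(\lambda)=\prod_j(\lambda-\lambda_j)$. The function $p_\nu(\lambda)(\lambda-A_\nu)^{-1}$ is holomorphic in the disc around $\lambda_*$, and uniformly bounded there by the maximum principle. Applying it to the identity of Lemma \ref{ray}(d), in which $\|\theta_\lambda\|\ge C^{-1}$, we obtain
$$
|p_\nu(\lambda)|\le C|E+b/\mu|+C\nu^{3/4}.
$$
Put $r=\nu^{1/2m}$. By \eqref{kappa}, the right side is $o(r^m)$ at $\lambda=\lambda_*+r\zeta_j$. The monic polynomial $r^{-m}p_\nu(\lambda_*+r\zeta)$ thus tends to zero at the $m$ distinct points $\zeta_j$. It therefore converges to $\zeta^m-\kappa$, which proves \eqref{split}.

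Pick $g\in C_c^\infty(0,\infty)$ with $(A_0-\lambda_*)^{m-1}\Pi_0g\ne0$. The vectors $M_jg$ converge to the linearly independent vectors $(A_0-\lambda_*)^{j-1}\Pi_0g$. So \eqref{newton} gives
\begin{equation}\label{Gequiv}
\|e^{tA_\nu}\Pi_\nu g\|\asymp\|e^{tA_\nu}\Pi_\nu\|\asymp G(t).
\end{equation}
The initial vorticity $e^{i\alpha x}(g'-kg)$ satisfies the no-slip condition and is bounded in $\|\cdot\|_w$. By \eqref{ell1}, the corresponding solution obeys $\|\Pi_\nu e^{tA_\nu}g\|\le C\|\omega(t)\|_w$. This is the lower bound in \eqref{exact}.

The disc lies in $\Re\lambda>\sigma$, so the contour formula gives $\|e^{-tA_\nu}\Pi_\nu\|\le Ce^{-\sigma t}$ for $t\ge0$. Hence, by \eqref{Gequiv},
\begin{equation}\label{Gmono}
e^{\sigma(t-t')}G(t')\le CG(t)\quad(0\le t'\le t),\qquad\text{and so}\qquad e^{\sigma t}\le CG(t).
\end{equation}
Lemma \ref{cont} now gives $\|e^{tA_\nu}\|\le C_\alpha G_I(t)$ for each nonzero $\alpha\in I$ and small $\nu$. We insert this in Proposition \ref{transfer}, with $\tau=\min(1,\sigma/2)$ and $\nu\beta^2\le\sigma/2$, and use \eqref{Gmono}. This is the upper bound in \eqref{exact}.

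By \eqref{nohigh} and Lemma \ref{cont}, $s_I(\nu)$ is the largest of the numbers $\Re\lambda_j$. The lower bound in \eqref{explicit} then follows from \eqref{Gequiv}. The upper bound follows from $|D_j|\le C\min(t,1/r)^{j-1}e^{s_I(\nu)t}$, a consequence of \eqref{HG} and \eqref{split}. Finally, if $rt$ is small, \eqref{HG} gives $|D_j|\asymp t^{j-1}e^{s_I(0)t}$.
\end{proof}

\subsection{A profile for which viscosity increases the growth rate}\label{secex}

\begin{proposition}\label{example}
There is a $C^\infty$ profile, vanishing at $0$ and constant for large $z$, such that $s_\ZZ(0)=s_{\{1\}}(0)>0$ and $s_{\{1\}}(\nu)\ge s_\ZZ(0)+C^{-1}\sqrt\nu$ for small $\nu$.
\end{proposition}

\begin{proof}
Start from the broken line with $U(0)=U'(\infty)=0$ and $U''=a\delta_{z_1}-\delta_{z_2}$, where $z_1=1$ and $z_2=1+d$. Take $\alpha=1$, and let $g_{ij}=(e^{-|z_i-z_j|}-e^{-z_i-z_j})/2$. Writing $\Delta_1\psi=q_1\delta_{z_1}+q_2\delta_{z_2}$, Rayleigh's problem becomes
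$$
cq_1=(1-a+ag_{11})q_1+ag_{12}q_2,\qquad cq_2=-g_{12}q_1+(1-a+d-g_{22})q_2 .
$$
Choose $a=(d-g_{22})/g_{11}$, so that the diagonal entries agree. The only unstable eigenvalue is simple, and is given by $c=1-a+ag_{11}+i\sqrt a\,g_{12}$, with $q$ proportional to $(\sqrt a,i)$.

Differentiating Rayleigh's equation in $c$ and integrating against $\psi$, we get $\psi'(0)\partial_cE=\int U''\psi^2(U-c)^{-2}=q_1^2/a-q_2^2$. Also $\psi'(0)=-q_1e^{-z_1}-q_2e^{-z_2}$. With $\lambda_*=-ic$, it follows that
$$
\kappa=\frac{i(\sqrt a\,e^{-z_1}+ie^{-z_2})^2}{2\sqrt{\lambda_*}} .
$$
As $d\to\infty$, $\arg\lambda_*\to\pi/2$ and $\arg\kappa\to\pi/4$. Fix $d$ so large that $\Re\kappa>0$ and $g_{12}=g_{11}e^{-d}>e^{-2(d-1)}$.

Now replace the Dirac masses by smooth bumps of the same signs and masses, supported in short intervals $I_1,I_2$. By \eqref{volterra}, $E$ and $\psi'(0)$ converge locally uniformly in $\Re\lambda>0$ as the intervals shrink, and the zeros of $E$ stay bounded. So, for $\alpha=1$, the most unstable eigenvalue is simple, is close to $\lambda_*$, and has $\Re\kappa>0$. The case $\alpha=-1$ is conjugate.

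Consider an unstable mode with $k\ge2$. By \eqref{rayid}, $X=\int_{I_j}|U''||\psi|^2|U-c|^{-2}>0$ is the same for $j=1,2$. Let $\omega=\Delta_\alpha\psi$, and express $\psi$ through the Dirichlet Green function. The contribution of $I_1\times I_1$ to $\int_{I_1}\omega\bar\psi$ is real. Hence
$$
|\Im c|\,X=\Big|\Im\int_{I_1}\omega\bar\psi\Big|
\le\frac{e^{-k(d-1)}}{2k}\|\omega\|_{L^1(I_1)}\|\omega\|_{L^1(I_2)}
\le\frac{e^{-k(d-1)}}{2k}\sqrt a\,X .
$$
The growth rate $k|\Im c|$ is thus less than $\frac12\sqrt a\,g_{12}=\frac12\Re\lambda_*$. We conclude by \eqref{split}.
\end{proof}

\section{Stable profiles}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{th3}(i)]
Since $\Gamma(r)\le r$, the $n$-th iterate in \eqref{volterra} is at most $(C/\Re\lambda)^ne^{-n\eta z}/(n!)^2$. Hence $\log|E|\le C(\Re\lambda)^{-1/2}$. As $E$ has no zero, we can reverse this bound, as in Cartwright's theorem \cite{Cart}. For $\Re\xi>1$ we have $\Re(\xi+\sqrt\xi)^{-1}\ge C^{-1}|\xi|^{-3/2}$. Thus, for real $y$ and large $C_1$, the function
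$$
H(\xi)=C_1\Re\xi^{3/4}-\log\big|E\big(\alpha,iy+(\xi+\sqrt\xi)^{-1}\big)\big|
$$
is positive and harmonic in $\Re\xi>1$. Harnack's inequality gives $H(\xi)\le\xi H(2)$ for real $\xi\ge2$. It follows that $|E|\ge e^{-C/\Re\lambda}$ for bounded $\lambda$.

Let $0<\sigma\le1$ and $\Re\lambda\ge\sigma$. Then $\cM\le e^{C/\sigma}$. By Lemma \ref{ray}(b), the operator $(1-R_0B)^{-1}=1+(\lambda-A_0)^{-1}B$ has norm at most $e^{C/\sigma}$ for bounded $\lambda$. By \eqref{Rdiff} and a Neumann series, the same holds for $(1-R_\nu B)^{-1}$, provided $\sigma\ge C_2/|\log\nu|$ with $C_2$ large. For large $|\lambda|$ we have $\|R_\nu B\|\le1/2$. So $A_\nu$ has no spectrum in $\Re\lambda\ge\sigma$, and \eqref{contour} gives
$$
\|e^{tA_\nu}\|\le Ce^{C/\sigma+\sigma t}.
$$
Choose $\sigma=\max((1+t)^{-1/2},C_2/|\log\nu|)$ and use \eqref{onemode}. If $|\log\nu|<C_2$, the trivial bound $\|e^{tA_\nu}\|\le e^{\|B\|t}$ is enough.
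\end{proof}

\subsection{Construction of the profile}

We construct a stable profile whose Evans function vanishes to infinite order at a point of the imaginary axis. As in Lin and Zeng \cite{LZ}, we perturb a linear profile on a small scale. Here the perturbation is found by solving an inverse problem.

\begin{proposition}\label{flat}
Let $0<a<1$. There is a $C^\infty$ nondecreasing profile, vanishing at $0$ and constant for large $z$, with $s_\ZZ(0)=0$ and the following properties. It is linear on $[0,1/4]$. For $\alpha=1$, some $\delta>0$ and some $\lambda_\circ\in i\RR\setminus\{0\}$, we have, for $\lambda$ near $\lambda_\circ$ with $\Re\lambda>0$,
\begin{equation}\label{Eflat}
E=(\lambda-\lambda_\circ)\exp\big(-\delta^a(\lambda-\lambda_\circ)^{-a}+O(1)\big),
\end{equation}
where the $O(1)$ term is holomorphic, and
\begin{equation}\label{aux}
\cM\le(\Re\lambda)^{-C},\qquad \|u_\lambda\|_{L^2(2/3,3/4)}\ge C^{-1}.
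\end{equation}
\end{proposition}

\begin{proof}
We regard $E$ as a function of $k$ and $c$. By conjugation, stability means that there is no zero with $\Im c>0$, for any integer $k\ge1$.

\medskip\noindent\emph{Step 1: the target.} Let
$$
\Phi(\zeta)=\zeta\exp\Big(-\frac{\sin(\pi a/2)}\pi\int_\RR\frac{\chi(s)\,\mathrm{sgn}(s)|s|^{-a}}{s-\zeta}\,ds\Big).
$$
Without the cutoff $\chi$, the exponent would equal $-(-i\zeta)^{-a}$ for $\Im\zeta>0$, as one checks on the imaginary axis. So, near $0$ in the upper half plane,
\begin{equation}\label{Phi}
\Phi(\zeta)=\zeta\exp\big(-(-i\zeta)^{-a}+\text{a function holomorphic at }0\big).
\end{equation}
Thus $\Phi$ has no zero in $\Im\zeta>0$ and, since $a<1$, is smooth up to the real axis. It is real for real $|\zeta|\ge1/2$, and $\Phi=\zeta+O(1/\zeta)$ at infinity. By Cauchy's formula,
$$
\Phi(\zeta)=\zeta+\int\frac{g(s)}{s-\zeta}\,ds,\qquad g(s)=\pi^{-1}\Im\Phi(s+i0)\in C_c^\infty(-1/2,1/2).
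$$

\medskip\noindent\emph{Step 2: the base profile.} For the profile $\min(z,1)$ we have $E=1-\Gamma(1)/(1-c)$. If $k=1$, this has a simple zero at $(1+e^{-2})/2\in(1/2,3/5)$. If $k\ge2$, then $\Gamma(1)\le1/4$, and $E>2/5$ at that point.

Let $U_0$ be a smooth concave profile obtained by rounding the corner in a short interval. In a fixed complex neighborhood of the above zero, \eqref{volterra} shows that $E$ changes by at most a constant times the length of the interval, uniformly in $k$. Hence the Evans function $E_0$ of $U_0$ has a simple real zero $c_0\in(1/2,3/5)$ for $k=1$, while $|E_0|\ge1/4$ near $c_0$ for all $k\ge2$. For $z\le3/4$ and $c$ near $c_0$, the corresponding $Y_0(z,c)$ is holomorphic in $c$, and $Y_0$, $\partial_zY_0$, $\partial_cY_0$ are bounded uniformly in $k$. For $k=1$, $e^{-z}Y_0(z,c_0)$ is a nonzero multiple of $\sinh z$ on $[0,3/4]$.

\medskip\noindent\emph{Step 3: the perturbation.} Constants $M$ and $R$ will be fixed in Step 4, and $\delta$ is then taken small. Let $q$ be continuous, supported in $[-1,1]$, with $\|q\|_\infty<2M$. Set
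$$
z(s)=c_0+\delta+\delta\int_1^s\Big(1-\delta^2\int_r^\infty q\Big)^{-1}dr .
$$
For real $q$, define $U=U_0$ on $z\ge c_0+\delta$, and $U(z(s))=c_0+\delta s$ for $s\le1$. Then $U''dz=\delta^2q\,ds$ for $s\le1$. With $c=c_0+\delta\zeta$, this reads $V\,dz=\delta q\,ds/(s-\zeta)$. We iterate \eqref{volterra} in the perturbed zone and use
$$
\prod_i\frac1{s_i-\zeta}=\sum_j\frac1{s_j-\zeta}\prod_{i\ne j}\frac1{s_i-s_j}.
$$
For $|\zeta|\le4R$ with $\zeta\notin[-1,1]$, this gives
\begin{equation}\label{Eq}
E=E_0(c)+\delta\int\frac{q(s)J(s,\zeta)}{s-\zeta}\,ds,
\end{equation}
where
$$
J(s,\zeta)=\sum_{n\ge1}\delta^{n-1}\sum_{j=1}^n\int
\Gamma(z(s_1))\,Y_0(z(s_n),c)\prod_{i<n}\Gamma\big(z(s_{i+1})-z(s_i)\big)
\prod_{i\ne j}\frac{q(s_i)\,ds_i}{s_i-s}.
$$
The last integral is over $s_1<\dots<s_n$, with $s_j=s$ fixed. Its integrand is bounded, because $\Gamma(z(s_{i+1})-z(s_i))\le2\delta(s_{i+1}-s_i)$ and
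$$
\prod_{i<n}(s_{i+1}-s_i)\le\prod_{i\ne j}|s_i-s_j| .
$$
The $n$-th term is therefore $O(n(C\delta)^{n-1})$. So $J$ is holomorphic in $|\zeta|<4R$, and $J=\Gamma(c_0)Y_0(c_0,c_0)+O(\delta)$ for $|s|\le1$. For $k=1$, the same formulas and bounds hold for complex $q$, with holomorphic dependence on $q$.

To differentiate in $s$, write $s_i=s+r_i$, so that the denominators do not depend on $s$. The derivatives of order at most $l$ of $\Gamma(z(s+r')-z(s+r))/(r'-r)$ are controlled by $\|z'\|_{C^l}$, and hence by $\|q\|_{C^{l-1}}$. Thus $q^{(l)}$ appears only when all $l$ derivatives fall on a single factor $q$. Leibniz's rule produces at most $(2n)^l$ products, each with at most $l$ differentiated factors, so the series still converges. We obtain, for $l\ge1$,
\begin{equation}\label{tame}
|\partial_s^lJ|\le C\delta\|q^{(l)}\|_\infty+C_l(\|q\|_{C^{l-1}}),
\end{equation}
where $C$ does not depend on $l$, and $C_l(\cdot)$ is locally bounded. For $l=1$ this is uniform in $k$, since only $|\Gamma'|\le1$ is used.

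\medskip\noindent\emph{Step 4: the fixed point.} Take $k=1$. Put $F=E/(\delta E_0'(c_0))$ and $j=J/E_0'(c_0)$. Then $j=j_0+O(\delta)$, with $j_0$ real and nonzero. Fix $M=2\|g\|_\infty/|j_0|$, and then $R>1+\sqrt{2M}$ so large that $|j_0\int q\,ds/(s-\zeta)|\le|\zeta|/4$ for $|\zeta|\ge R$. On $R<|\zeta|<4R$,
$$
\log\frac F\zeta=\log\Big(1+\frac{j_0}\zeta\int\frac{q(s)}{s-\zeta}\,ds\Big)+O(\delta).
$$
The Laurent series of the first term on the right contains only powers $\zeta^{-n}$ with $n\ge2$. Split $\log(F/\zeta)=H_++H_-$ into nonnegative and negative powers. Then $H_+=O(\delta)$ on $|\zeta|\le2R$, and $H_-=d/\zeta+O(\zeta^{-2})$ with $d=O(\delta)$.

The function $Fe^{-H_+}$ extends to $\CC\setminus[-1,1]$, being equal to $\zeta e^{H_-}$ for $|\zeta|>R$. We claim that
\begin{equation}\label{factor}
Fe^{-H_+}=\zeta+d+\int\frac{q(s)j(s,s)e^{-H_+(s)}}{s-\zeta}\,ds .
\end{equation}
Indeed, by \eqref{Eq}, the difference of the two sides is holomorphic across $[-1,1]$, and it vanishes at infinity. The right side of \eqref{factor} equals $\Phi(\zeta+d)$ if $q$ is a fixed point of
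$$
\Psi(q)(s)=g(s+d)\,e^{H_+(s)}/j(s,s).
$$
The quantities $d$, $H_+(s)$ and $j(s,s)-j_0$ are holomorphic in $q$ and $O(\delta)$ on the complex ball $\|q\|_\infty<2M$. They are real when $q$ is real. By Cauchy's estimates, they are $O(\delta)$-Lipschitz on $\|q\|_\infty\le M$. Hence $\Psi$ is a contraction of the real ball of radius $M$ into itself. By \eqref{tame},
$$
\|\Psi(q)^{(l)}\|_\infty\le\tfrac12\|q^{(l)}\|_\infty+C_l(\|q\|_{C^{l-1}})
$$
for all $l\ge1$, if $\delta$ is small. By induction on $l$, the iterates $\Psi^n(0)$ are bounded in every $C^l$. The fixed point $q$ is therefore smooth, and bounded in $C^1$ uniformly in $\delta$. For this $q$,
\begin{equation}\label{EPhi}
E=\delta E_0'(c_0)\,e^{H_+(\zeta)}\,\Phi(\zeta+d)\qquad(k=1,\ |\zeta|\le2R).
\end{equation}

\medskip\noindent\emph{Step 5: stability.} Let $\Im\zeta>0$ and $|\zeta|\le R$. If $k=1$, then $E\ne0$ by \eqref{EPhi}. If $k\ge2$, then $qJ$ is bounded in $C^1(\RR)$ as a function of $s$, uniformly in $k$ and $\delta$. So \eqref{Eq} gives $|E|\ge1/4-C\delta>0$.

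Suppose that there is an unstable mode with $|\zeta|>R$, and let $X=\int|U''||\psi|^2|U-c|^{-2}$. We have $U''\le0$ outside the perturbed zone, so \eqref{rayid} gives
$$
X\le2\|\psi\|_\infty^2\int\frac{|q(s)|}{|s-\zeta|^2}\,ds\le\frac{4M}{(R-1)^2}\|\psi\|_\infty^2<2\|\psi\|_\infty^2 .
$$
But $\|\psi\|_\infty^2\le\frac14\|\Delta_\alpha\psi\|_{L^1}^2\le\frac14\|U''\|_{L^1}X\le X/2$, a contradiction.

Finally, subtract the constant $U(0)=O(\delta^2)$ from $U$. This only translates $c$. Then \eqref{Phi} and \eqref{EPhi} give \eqref{Eflat}, with $\lambda_\circ=-ic_0+O(\delta)$ purely imaginary. Near $\lambda_\circ$ we have $\|V\|_{L^1}\le C\log(1/\Re\lambda)$. On $[2/3,3/4]$, $\psi$ is the solution for the base profile, and so is close to a fixed nonzero multiple of $\sinh z$. This proves \eqref{aux}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{th3}(ii)]
We use the profile of Proposition \ref{flat}, with $\alpha=1$. Let $g\in C_c^\infty(0,1/4)$. The Green function of Lemma \ref{ray} shows that, for $z\ge1/4$,
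$$
(\lambda-A_0)^{-1}g=-\frac{u_\lambda}E\int\frac{\sinh y}{\lambda+iU(y)}\,(g'-g)(y)\,dy .
$$
We choose $g$ so that the integral is nonzero at $\lambda_\circ$. This is possible since $\sinh y/(\lambda_\circ+iU)$ is not a multiple of $e^{-y}$. By \eqref{Eflat} and \eqref{aux},
$$
\|(\lambda_\circ+\sigma-A_0)^{-1}g\|\ge\exp(C^{-1}\sigma^{-a})\qquad\text{for small }\sigma>0 .
$$
Suppose that $\cN_{\{1\}}(t)\le C\exp(Ct^p+\tau(\nu)t)$, with $0<p<1$ and $\tau(\nu)\to0$. The resolvents of $A_\nu$ converge strongly, so the Trotter-Kato theorem and \eqref{ell1} give $\|e^{tA_0}g\|\le C\exp(Ct^p)$. Taking the Laplace transform, the norm displayed above is at most $\exp(C\sigma^{-p/(1-p)})$. Therefore $p\ge a/(1+a)$.

We turn to the viscous eigenvalue. Put $\ell=\frac12|\log\nu|$ and
$$
\lambda=\lambda_\circ+\delta y^{-1/a},\qquad y\in\CC,\quad|y-\ell|<2\sqrt\ell .
$$
Then $\Re\lambda\asymp\ell^{-1/a}$, $\cM\le\ell^C$ and $E=\exp(-y+O(\log\ell))$. The Cauchy data of $\psi$ at $0$ are controlled by $|E|+|b|$. Hence \eqref{aux} and Gronwall's lemma give $\ell^{-C}\le|b|\le\ell^C$.

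Consider the map $\mathcal L_\nu(\theta,e)=(1-R_\nu B)\theta-eR_\nu f_0$ from $L^2\times\CC$ to $L^2$. A right inverse of $\mathcal L_0$ is $u\mapsto(u+\theta,e)$, where $(\theta,e)$ is given by Lemma \ref{ray}(c) with $g=Bu$. Its norm is at most $\ell^C$. By \eqref{Rdiff}, $\|\mathcal L_\nu-\mathcal L_0\|\le\ell^C\nu^{1/4}$. So $\mathcal L_\nu$ also has a right inverse, holomorphic in $\lambda$, of norm at most $\ell^C$. We use it to solve $\mathcal L_\nu(\theta,e)=R_\nu r_\lambda$, with $r_\lambda$ as in Lemma \ref{ray}(d). Then $\theta\in H^2\cap H^1_0$, $\|\theta\|+|e|\le\ell^C\nu^{3/4}$, and
$$
(\lambda-A_\nu)(\theta_\lambda-\theta)=(E+b/\mu-e)f_0 .
$$
By \eqref{aux}, $\theta_\lambda-\theta\ne0$. Write $e-b/\mu=\sqrt\nu\,b_1$. The function $b_1$ is holomorphic and $\ell^{-C}\le|b_1|\le\ell^C$. By the Borel-Carath\'eodory inequality, it has a logarithm which is $O(\log\ell)$ on $|y-\ell|\le\sqrt\ell$. Taking logarithms, $E=\sqrt\nu\,b_1$ holds as soon as $y$ solves an equation
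$$
y-\ell=O(\log\ell)
$$
with a holomorphic right side. Rouch\'e's theorem provides a solution in $|y-\ell|<\sqrt\ell$. The corresponding $\lambda$ is an eigenvalue of $A_\nu$, with $\Re\lambda\asymp|\log\nu|^{-1/a}$.
\end{proof}

\section{Elliptic estimates}\label{secell}

We now prove the estimates on the stream function used above. Their proofs do not depend on the preceding sections.

\begin{proposition}
Let $\|\omega\|_w<\infty$ and $\theta=\cV\omega$, and let $\phi$ be the associated stream function. Uniformly in $0<\nu\le1$ and $N\ge1$,
\begin{align}
\|\cV\omega\|_{L^\infty}+\|\cV\omega\|_{L^2}+\|\cC\omega\|_{L^\infty}&\le C\|\omega\|_w,\label{ell1}\\
|\theta(x,z)|&\le Cz\|\omega\|_{L^\infty}\qquad\text{if }\theta_{|z=0}=0,\label{ell2}\\
\|U''Q_N\partial_x\phi\|_w&\le CN^{-1/P}\|\omega\|_w .\label{ell3}
\end{align}
\end{proposition}

\begin{proof}
Write $|\cdot|_1$ for the total variation of a convolution kernel on $\RR$. The Poisson kernel has mass one. By scaling, and since $|Q_Nu|_1\le C\min(|u|_1,N^{-1}|u'|_1)$,
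\begin{equation}\label{poisson}
|\partial_x\cP_r|_1\le\frac Cr,\qquad|\partial_r^2\cP_r|_1\le\frac C{r^2},\qquad
|Q_N\partial_x\cP_r|_1\le\frac C{r(1+Nr)} .
\end{equation}
As $U$ is Lipschitz and $\int_z^\infty w\le Ce^{-\beta z}$, this gives \eqref{ell1}.

If $\theta_{|z=0}=0$, then $\cP_z\theta(z)=\int_0^z\cP_y\omega(y)\,dy$, which is bounded by $z\|\omega\|_{L^\infty}$. Moreover $|(1-\cP_z)^2\cP_r|_1\le C\min(1,z^2/r^2)$, so $(1-\cP_z)^2\theta(z)$ is bounded by $Cz\|\omega\|_{L^\infty}$. The identity $1=(1-\cP_z)^2+(2-\cP_z)\cP_z$ gives \eqref{ell2}.

For \eqref{ell3}, we write the Dirichlet Green function as $-\frac12\int_{|z-y|}^{z+y}\cP_r\,dr$. By \eqref{poisson},
$$
|Q_N\partial_x\phi(x,z)|\le C\|\omega\|_w\int_0^\infty\frac{n(r)}{r(1+Nr)}\,dr,\qquad
n(r)=\int_{|z-r|}^{z+r}w(y)\,dy .
$$
Recall that $w$ is bounded in $L^1$, and that $\rho\ge1$ is decreasing with $\rho(z/2)\le C\rho(z)$. Hence $n(r)\le C\rho(z)\min(r,1)$, unless $\eps\le z\le1$ and $z/2\le r\le2z$. This bound contributes at most $C\rho(z)N^{-1}\log(2+N)$ to the integral.

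In the remaining case, we use $y\le(3z)^{1/P}y^{1-1/P}$ for $y\le3z$, and $1-1/P<P-1$, to get
$$
\int_{z/2}^{2z}n(r)\,dr\le2\int_0^{3z}y\rho(y)\,dy\le Cz^2+Cz^{1/P}\eps^{1-1/P}\le Cz^{1+1/P}\rho(z).
$$
The last step follows from $\rho(z)\ge\rho(z)^{1/P}\ge\eps^{1-1/P}/(2z)$. The contribution of this range is thus at most $C\rho(z)z^{1/P}/(1+Nz)\le CN^{-1/P}\rho(z)$. Since $|U''|\rho\le Cw$, we obtain \eqref{ell3}.
\end{proof}

\end{document}
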